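# Diameter four trees at wild primes: a short proof of the reduction to the tame case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subject of this paper is the central result of L. Zapponi's article [Z]. At a regular prime dividing either a valency or the degree, the decomposition group acts on diameter four trees as it does, up to an explicit twist, on trees with one black vertex fewer and with good reduction. We deduce both cases from one count of zeros of a rational function and one application of Hensel's lemma. After a change of variable, the two wild problems and the tame one become members of a single family of equations, whose reduction modulo $p$ is constant. No preliminary study of the valuations of the roots is needed. The hypothesis $p>n$ of [Z] disappears. We also recover the bounds of [Z] for the ramification in the fields of moduli, and above zero we obtain the exact ramification index.

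## Contents

1. Diameter four trees.
2. Normalized and Kummer models, Galois action.
3. Lifting from positive characteristic, good reduction.
4. Wild ramification above zero and above infinity.
5. Ramification in the fields of moduli.

## 1 Diameter four trees

Let $a_1,\dots,a_n$ be positive integers with sum $N$. We work over an algebraically closed field whose characteristic does not divide $na_1\cdots a_nN$. Consider the coverings $\mathbf P^1\to\mathbf P^1$ of degree $N$, branched only above $0,1,\infty$, which have one point above $\infty$, have $n$ points of indices $a_1,\dots,a_n$ above $0$, and have a single ramified point, of index $n$, above $1$. Their isomorphism classes are the **diameter four trees of type** $(a_1,\dots,a_n)$.

Place the pole at $\infty$ and the ramified point above $1$ at $0$. The covering becomes a polynomial

$$\beta(X)=\prod_{j=1}^n(1-x_jX)^{a_j}\equiv 1\pmod{X^n},\qquad x_1,\dots,x_n\ \text{distinct and nonzero},\tag{1}$$

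called a **standard model**. We refer to the $x_j$ as its **inverse roots**. Conversely, (1) implies that $\beta'$ is divisible by $X^{n-1}\prod_j(1-x_jX)^{a_j-1}$, which already has degree $N-1$. There is thus no further ramification, and $\beta$ defines a diameter four tree. Two standard models define the same tree exactly when they differ by a substitution $X\mapsto\lambda X$. For $n=1$ we take this description as the definition.

These trees go back to Shabat [Sh], and their equations are also studied in [Ko]. We reprove theorems 8.6 and 9.5 of [Z] in §4, and theorems 8.3 and 9.3, with corollaries 8.7 and 9.6, in §5. The proofs in [Z] are the only earlier ones known to us. They first locate the roots $p$-adically, in two stages for each of the two cases (lemmas 8.1, 8.2, 9.1 and 9.2 there), using a second system of equations in product form. They then combine a separate criterion for good reduction (7.3) with three lifting statements (8.4, 8.5 and 9.4). Proposition 3.2 below replaces all these steps, and no result of [Z] is assumed.

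We keep from [Z] the Kummer models, the rescaled coordinates, the grouping of equal roots modulo $p$, and the use of Hensel's lemma with a Vandermonde Jacobian. The grouping argument also appears in [BCES, proposition 2.6]. The simplification has two sources:

- We rescale before knowing anything about the roots. Their integrality then follows from homogeneity, for the wild and the tame trees at once.
- We treat the pole as a root of multiplicity $-N$, which merges the two wild cases. This symmetry is familiar for differentials with prescribed residues, such as $d\beta/\beta$; see [GT].

## 2 Normalized and Kummer models, Galois action

For a product $g(X)=\prod_j(1-y_jX)^{b_j}$ with integer exponents of either sign, put $\phi_m(y)=\sum_jb_jy_j^m$. Then

$$-\frac{g'(X)}{g(X)}=\sum_j\frac{b_jy_j}{1-y_jX}=\sum_{m\ge1}\phi_m(y)X^{m-1}.\tag{2}$$

Since $g(0)=1$, in characteristic zero we obtain

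$$g\equiv1\pmod{X^n}\iff\phi_1(y)=\dots=\phi_{n-1}(y)=0.\tag{3}$$

A standard model of type $(a_1,\dots,a_n)$ is **normalized** if $1$ is one of its roots, and **$a_i$-normalized** if this root has multiplicity $a_i$. The normalized models of the tree defined by (1) are the polynomials $\beta(X/x_\ell)$. Over $\overline{\mathbf Q}$, a standard model with $n$ distinct roots is a **Kummer model** if $\phi_n=1$.

Trees and models are taken over $\overline{\mathbf Q}$ unless otherwise stated. The group $G_{\mathbf Q}$ acts on the coefficients of models, and hence on trees. The **field of moduli** $\mathbf Q(\mathcal T)$ is the fixed field of the stabilizer of $\mathcal T$.

Fix a prime $p$ and a valuation ring $\mathcal O$ of $\overline{\mathbf Q}$ above $p$, with maximal ideal $\mathfrak m$ and residue field $k=\overline{\mathbf F}_p$. A bar denotes reduction modulo $\mathfrak m$. Let $I\subset D\subset G_{\mathbf Q}$ be the inertia and decomposition groups. Any prime above $p$ in a number field lies under some such $\mathcal O$, and if the field is Galois then $D$ maps onto the decomposition group of that prime. Our statements therefore include their versions over number fields. A tree has **good reduction** if it has a normalized model in $\mathcal O[X]$ which reduces to a normalized model of the same type over $k$.

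## 3 Lifting from positive characteristic, good reduction

Throughout this section, $b_1,\dots,b_r$ are positive integers satisfying

$$p\nmid\sum_{j\in J}b_j\quad\text{for every nonempty }J\subset\{1,\dots,r\}.\tag{H}$$

The $r+1$ partial sums $0,\ b_1,\ b_1+b_2,\dots$ are then distinct modulo $p$, so that $p>r$.

**3.1 Lemma.** *Let $y$ be a nonzero vector in $k^r$ or in $\overline{\mathbf Q}^r$ with $\phi_1(y)=\dots=\phi_{r-1}(y)=0$. Then its coordinates are distinct and nonzero, and $\phi_r(y)\neq0$.*

**Proof.** Let $w_1,\dots,w_s$ be the distinct nonzero values of the coordinates, so $1\le s\le r$. By (H), the rational function (2) has a pole at $1/w_1$ and is therefore not zero. Over the denominator $\prod_\nu(1-w_\nu X)$, its numerator has degree at most $s-1$. On the other hand, it vanishes at $0$ to order at least $r-1$. Hence $s=r$ and the order is exactly $r-1$. ∎

We will use Hensel's lemma in the following form: *given $r$ polynomials over $\mathcal O$ in $r$ variables, every common zero in $k^r$ with nonzero Jacobian determinant lifts to a unique common zero in $\mathcal O^r$.* Existence holds over any henselian local ring [M, theorem I.4.2], and $\mathcal O$ is henselian because its monic polynomials split into linear factors. Uniqueness follows from Taylor's formula, since two lifts $y,y'$ satisfy $A(y-y')=0$ for a matrix $A$ reducing to the Jacobian matrix.

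For $t\in\mathfrak m$, possibly zero, consider the system

$$\phi_1(y)=t^{r-1},\quad\dots,\quad\phi_{r-1}(y)=t,\quad\phi_r(y)=1.\tag{$S_t$}$$

Let $M_t$ be the set of polynomials $\prod_j(1-y_jX)^{b_j}$, where $y$ runs over all solutions of $(S_t)$ in $\overline{\mathbf Q}^r$. The reduced system does not depend on $t$. Its solutions in $k^r$ define in the same way a set $\overline M\subset k[X]$.

**3.2 Proposition.** *Let $t\in\mathfrak m$. The coordinates of any solution of $(S_t)$ are units of $\mathcal O$, distinct modulo $\mathfrak m$. Reduction is a bijection $M_t\to\overline M$.*

**Proof.** Let $y$ be a solution and $y_\ell$ a coordinate of least valuation. Suppose that $y_\ell\notin\mathcal O$. Then $z=y/y_\ell$ lies in $\mathcal O^r$ and $\bar z\ne0$, while $\phi_m(z)=\phi_m(y)/y_\ell^m\in\mathfrak m$ for all $m\le r$. This contradicts lemma 3.1, so $y\in\mathcal O^r$.

By the same lemma, every solution of the reduced system has distinct nonzero coordinates. This proves the first assertion. As $p>r$, it also shows that the Jacobian determinant

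$$\det\big(mb_jy_j^{m-1}\big)_{m,j}=r!\,b_1\cdots b_r\prod_{j<\ell}(y_\ell-y_j)$$

is nonzero at every solution in $k^r$. By Hensel's lemma, reduction is a bijection between the two sets of solutions.

This bijection commutes with the permutations of the indices that preserve the $b_j$. Over either field, the coordinates being distinct and nonzero, two solutions give the same polynomial exactly when they differ by such a permutation. The second assertion follows. ∎

**3.3 Corollary.** *The set $M_0$ is the set of Kummer models of type $(b_1,\dots,b_r)$, and $I$ fixes each of them. Every tree of this type has a Kummer model and has good reduction.*

**Proof.** The solutions of $(S_0)$ have distinct nonzero coordinates, so the first claim follows from (3). For $\sigma\in I$ and $\gamma\in M_0$, the elements ${}^\sigma\gamma$ and $\gamma$ of $M_0$ have the same reduction, and hence coincide.

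Any standard model of this type has $\phi_r\ne0$ by lemma 3.1, and can thus be rescaled to a Kummer model, with inverse roots $y_j$. The inverse roots $y_j/y_\ell$ of a normalized model are then units, distinct modulo $\mathfrak m$. Its reduction therefore satisfies (1), and $p$ divides none of $r$, $b_1,\dots,b_r$ and $\sum_jb_j$. ∎

## 4 Wild ramification above zero and above infinity

Let $n\geq2$, put $r=n-1$ and fix an index $i$. As in [Z], we consider two kinds of primes:

- **Case (0).** The prime $p$ is **$a_i$-regular**: it divides $a_i$, but no nonempty subsum of the $a_j$ with $j\ne i$. We set $c=a_i$.
- **Case (∞).** The prime $p$ is **regular at infinity**: it divides $N$, but no nonempty proper subsum of $a_1,\dots,a_n$. We set $c=-N$.

In both cases the $r$ integers $(a_j)_{j\ne i}$ satisfy (H), and we apply §3 to them. Choose $t$ with $t^r=-c$. It is a nonzero element of $\mathfrak m$. For $\sigma\in G_{\mathbf Q}$, put $\zeta(\sigma)=\sigma(t)/t\in\mu_r$, and define the **twisted action** on polynomials by

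$${}^{\widehat\sigma}g(X)={}^\sigma g\big(\zeta(\sigma)X\big).$$

On inverse roots, this action is $y\mapsto\zeta(\sigma)\sigma(y)$.

Let $\beta=\prod_j(1-x_jX)^{a_j}$ be any product with $x_i=1$. For $j\neq i$, define $y_j$ by

$$x_j=ty_j\quad\text{in case (0)},\qquad x_j=1-ty_j\quad\text{in case }(\infty),\tag{4}$$

and put $\beta^\flat(X)=\prod_{j\ne i}(1-y_jX)^{a_j}$. Since $1-x_j\frac X{X-1}=\frac{1-(1-x_j)X}{1-X}$, we have

$$(1-X)^c\,\beta^\flat(tX)=\begin{cases}\beta(X)&\text{in case (0)},\\[2pt] \beta\big(\tfrac X{X-1}\big)&\text{in case }(\infty).\end{cases}\tag{5}$$

In particular, the polynomials $\beta$ and $\beta^\flat$ determine each other, independently of the numbering of their roots.

**4.1 Theorem.** *Suppose that $p$ is $a_i$-regular or regular at infinity.*

*i) For each $a_i$-normalized model $\beta$ of type $(a_1,\dots,a_n)$, the polynomial $\beta^\flat$ lies in $\mathcal O[X]$ and is congruent modulo $\mathfrak m$ to exactly one Kummer model $\Phi(\beta)$ of type $(a_1,\dots,\widehat{a_i},\dots,a_n)$. The map $\Phi$ is a bijection between these two sets of models.*

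*ii) For every $\sigma\in D$, we have $\Phi({}^\sigma\beta)={}^{\widehat\sigma}\Phi(\beta)$.*

*iii) All trees of type $(a_1,\dots,\widehat{a_i},\dots,a_n)$ have good reduction.*

*iv) In case (0), each tree of type $(a_1,\dots,a_n)$ has exactly one $a_i$-normalized model. It is the **canonical model** of the tree, that is, its only normalized model in $\mathcal O[X]$.*

**Proof.** The substitution $X\mapsto X/(X-1)$ preserves orders of vanishing at $0$. Apply (3) to the left side of (5). In both cases we find that $\beta\equiv1\pmod{X^n}$ if and only if

$$c+t^m\phi_m(y)=0\qquad(1\le m\le r).$$

Since $c=-t^r$, this is the system $(S_t)$. For any solution $y$, proposition 3.2 shows that the $ty_j$ are distinct nonzero elements of $\mathfrak m$. The corresponding $x_1,\dots,x_n$ are then automatically distinct and nonzero. Hence $\beta\mapsto\beta^\flat$ is a bijection from the $a_i$-normalized models onto $M_t$. Proposition 3.2 and corollary 3.3 now give

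$$\{a_i\text{-normalized models}\}\xrightarrow{\ \sim\ }M_t\xrightarrow{\ \sim\ }\overline M\xleftarrow{\ \sim\ }M_0=\{\text{Kummer models}\},$$

which proves i).

Applying $\sigma$ to (5) gives $({}^\sigma\beta)^\flat={}^{\widehat\sigma}(\beta^\flat)$. For $\sigma\in D$, this polynomial is congruent to ${}^{\widehat\sigma}\Phi(\beta)$, which is a Kummer model because $\zeta(\sigma)^r=1$. The uniqueness in i) yields ii). Assertion iii) is part of corollary 3.3.

In case (0), $a_i$ is the only one of $a_1,\dots,a_n$ divisible by $p$, so each tree has a single $a_i$-normalized model $\beta$. It lies in $\mathcal O[X]$ by (4). Any other normalized model is $\beta(X/x_\ell)$ with $\ell\ne i$, and has the inverse root $1/x_\ell\notin\mathcal O$. It cannot lie in $\mathcal O[X]$, since its reciprocal polynomial is monic. This proves iv). ∎

Case (0) is theorem 8.6 of [Z], where our $t$ is called $x$. Case (∞) is theorem 9.5 of [Z], with $x=-t$. The coordinates $y_j$, the cocycle $\zeta$ and the bijections agree with those of [Z]. Both theorems are stated there for $p>n$. As regularity forces $p\ge n$, the additional case covered here is $p=n$. The $p$-adic distances between the $x_j$, which are the starting point in [Z], can now be read off from (4) and proposition 3.2.

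## 5 Ramification in the fields of moduli

We keep the setting of §4. Let $p^h$ be the exact power of $p$ dividing $c$. Let $n_1,\dots,n_s$ be the numbers of occurrences of the distinct values in $(a_j)_{j\ne i}$ in case (0), and in $(a_1,\dots,a_n)$ in case (∞). Define $n_0$ as the greatest common divisor of

- the integers $n_u$, in case (0);
- the integers $n_un_v$ for $u\neq v$ and $n_u(n_u-1)$, in case (∞).

For a model or a tree $Z$, let $I_Z$ be its stabilizer in $I$, and put $e(Z)=[I:I_Z]$. This is the ramification index over $p$ of the prime induced by $\mathfrak m$ on the field of coefficients of the model, or on the field of moduli of the tree.

For a Kummer model $\gamma$ with $r$ distinct roots, the scalars $\lambda$ such that $\gamma(\lambda X)=\gamma(X)$ form a subgroup $\mu_d$ of $\mu_r$. We call $d$ the **order of symmetry** of $\gamma$.

**5.1 Theorem.** *Suppose that $p$ is $a_i$-regular or regular at infinity. Let $\beta$ be an $a_i$-normalized model of a tree $\mathcal T$ of type $(a_1,\dots,a_n)$, and let $d$ be the order of symmetry of $\Phi(\beta)$.*

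*i) We have $e(\beta)=\dfrac{n-1}{(n-1,hd)}$. This number equals $e(\mathcal T)$ whenever the value $a_i$ occurs only once in the type, and in particular in case (0).*

*ii) In both cases, $e(\mathcal T)$ is a multiple of $\dfrac{n-1}{(n-1,hn_0)}$ and a divisor of $\dfrac{n-1}{(n-1,h)}$.*

**Proof.** Since $p>r$, the group $\mu_r$ injects into $k^*$ and is fixed by $I$. Thus $\zeta$ restricts to a homomorphism $I\to\mu_r$, and the kernels below are taken in $I$. Write $t=\varpi^hw$ with $\varpi^r=p$, so that $w$ is a unit and $w^r\in\mathbf Q$. For $\sigma\in I$, the element $\sigma(w)/w$ of $\mu_r$ reduces to $1$, and so equals $1$. The quotient $\sigma(\varpi)/\varpi$ takes every value in $\mu_r$, because $\mathbf Q(\varpi)$ is totally ramified of degree $r$. Therefore

$$[I:\ker\zeta^q]=\frac r{(r,hq)}\qquad(q\ge1).\tag{6}$$

Put $\gamma=\Phi(\beta)$. By theorem 4.1 and corollary 3.3, we have $\Phi({}^\sigma\beta)=\gamma(\zeta(\sigma)X)$ for $\sigma\in I$. Hence $I_\beta=\ker\zeta^d$, and (6) gives the value of $e(\beta)$. If $a_i$ occurs only once, then $\mathcal T$ determines $\beta$, so $I_{\mathcal T}=I_\beta$. This proves i).

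In general we have $\ker\zeta\subset I_\beta\subset I_{\mathcal T}$. By (6), assertion ii) will follow once we show that $I_{\mathcal T}\subset\ker\zeta^{n_0}$.

In case (0), $\mu_d$ acts freely on the roots of $\gamma$ and preserves their multiplicities. So $d$ divides $n_0$, and we conclude by i).

In case (∞), put $y_i=0$. Then $x_j=1-ty_j$ for every $j$, and $\bar y_1,\dots,\bar y_n$ are distinct. Let $\sigma\in I_{\mathcal T}$. Then ${}^\sigma\beta(X)=\beta(X/x_\ell)$ for some $\ell$, so $\sigma(x_j)=x_{\pi(j)}/x_\ell$ for a permutation $\pi$ with $a_{\pi(j)}=a_j$. In terms of the $y_j$, this reads

$$\zeta(\sigma)\sigma(y_j)=\frac{y_{\pi(j)}-y_\ell}{1-ty_\ell},\qquad\text{whence}\qquad\bar y_{\pi(j)}=\overline{\zeta(\sigma)}\,\bar y_j+\bar y_\ell.$$

Suppose that $\zeta(\sigma)$ has order $q>1$. The affine map $z\mapsto\overline{\zeta(\sigma)}z+\bar y_\ell$ of $k$ has one fixed point, and all its other orbits have length $q$. It permutes the $\bar y_j$ and preserves their valencies. All the $n_u$ are therefore divisible by $q$, except at most one, which is then congruent to $1$ modulo $q$. Hence $q$ divides $n_0$, and $\zeta(\sigma)^{n_0}=1$. ∎

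Since $\mathcal O$ is arbitrary, assertion ii) applies to every prime of $\mathbf Q(\mathcal T)$ above $p$. Its first half gives theorems 8.3 and 9.3 of [Z], and its second half gives corollaries 8.7 and 9.6.

**5.2 Examples**

**5.2.1 The case $p=n=3$.** The only Kummer model of type $(1,1)$ is $1-X^2/2$, which reduces to $1+X^2$. In type $(1,1,3)$, the canonical model is $(1-X)^3(1+3X+6X^2)$. Here $t^2=-3$ and $\beta^\flat=1-tX-2X^2$. In type $(1,1,1)$, the prime $3$ is regular at infinity and the normalized model is $1-X^3$. Here $t^2=3$ and $\beta^\flat=1-tX+X^2$. Both polynomials $\beta^\flat$ reduce to $1+X^2$, in agreement with theorem 4.1.

**5.2.2 Trees of type $(1,1,2,2,a)$.** Let $p\ge7$ divide $a$ exactly once. Then $p$ is $a$-regular and $n_0=2$, so the bounds of theorem 5.1 ii) are $2$ and $4$. There are two trees of type $(1,1,2,2)$, given by the cyclic orders $1122$ and $1212$ of the valencies around the central vertex. Their orders of symmetry are $1$ and $2$, so they have four and two Kummer models respectively. For a given $\mathfrak m$, four of the six trees of type $(1,1,2,2,a)$ therefore have $e(\mathcal T)=4$, and the other two have $e(\mathcal T)=2$. Both bounds are thus attained within one type.
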